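\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sd}{\mathsf{D}}
\newcommand{\face}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}

\title{Short proofs of universality in polytope phase transitions\\
and message passing algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

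\begin{document}
\maketitle

\begin{abstract}
We consider projections of the $\ell_1$ ball by random matrices with
independent sub-Gaussian entries. Bayati, Lelarge and Montanari
[\textit{Ann. Appl. Probab.} \textbf{25} (2015) 753--822] proved that the
Donoho--Tanner phase transition for these polytopes is universal. We give a
short proof, based on one estimate: cutting a large polyhedral cone by the
hyperplane orthogonal to a random row lowers its statistical dimension by
$1+o(1)$ on average. The proof uses neither message passing nor a comparison
with Gaussian matrices. The entries need not be symmetric, nor have the
Gaussian component required by the original theorem.

By a separate argument, we also recover the universality and state evolution
theorems of the same authors for polynomial approximate message passing, with
no expansion over trees.
\end{abstract}

\section{Introduction and main results}

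Let $A\in\R^{m\times n}$ be a random matrix with independent centered entries
of unit variance, and let $C^n$ be the unit ball of the $\ell_1$ norm in
$\R^n$. If the entries are Gaussian and $m/n\to\delta$, the polytope $AC^n$
retains almost all the faces of $C^n$ up to a dimension $\rho_*(\delta)m$, and
almost none beyond it \cite{Donoho}. Donoho and Tanner \cite{DT} conjectured,
on numerical evidence, that this threshold does not depend on the law of the
entries. Bayati, Lelarge and Montanari \cite{BLM} proved the conjecture for a
large class of matrices. They first analyzed approximate message passing (AMP)
algorithms, and then used such an algorithm to decide which faces survive.

We prove their results again, by two arguments that are independent of each
other.

\medskip\noindent\textsc{Phase transitions in polytope geometry.}
We expose the rows of $A$ one at a time, and show that each row removes one
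dimension from the relevant cone. This is our main contribution.

\medskip\noindent\textsc{Universality and state evolution.}
We replace AMP by an iteration in which each matrix entry multiplies a quantity
independent of it. An integration by parts shows that the new iterates are
asymptotically Gaussian.

\subsection{Universality of polytope neighborliness}

A centered random variable $X$ is \emph{sub-Gaussian with scale factor} $s$ if
$\E e^{\lambda X}\le e^{s\lambda^2/2}$ for all real $\lambda$. The following
assumption will be applied to vectors as well as matrices.

\begin{hypothesis}\label{hyp}
The entries are independent, have mean zero and variance one, and are
sub-Gaussian with a scale factor $s$ that does not depend on the dimensions.
\end{hypothesis}

Write $\face(Q;\ell)$ for the number of faces of dimension
$\lfloor\ell\rfloor$ of a polytope $Q$.

\begin{definition}
Let $m=\lfloor n\delta\rfloor$. Random polytopes $Q^n\subseteq\R^m$ have
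\emph{weak neighborliness $\rho_*$ in probability} if
$\face(Q^n;m\rho)/\face(C^n;m\rho)$ tends in probability to $1$ for
$0\le\rho<\rho_*$, and to $0$ for $\rho_*<\rho<1/\delta$.
\end{definition}

Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution
function. The phase boundary $\rho=\rho_*(\delta)$, $\delta\in(0,1)$, is the
curve traced, as $\alpha$ ranges over $(0,\infty)$, by
\begin{equation}\label{eq:boundary}
\delta=\frac{2\phi(\alpha)}{\alpha+2(\phi(\alpha)-\alpha\Phi(-\alpha))},
\qquad
\rho=1-\frac{\alpha\Phi(-\alpha)}{\phi(\alpha)}.
\end{equation}

\begin{theorem}\label{thm:polytope}
Let $\delta\in(0,1)$ and $m=\lfloor n\delta\rfloor$. If
$A=A(n)\in\R^{m\times n}$ satisfies Hypothesis~\ref{hyp}, then the polytopes
$AC^n$ have weak neighborliness $\rho_*(\delta)$ in probability.
\end{theorem}

This is Theorem~2 of \cite{BLM}, without the assumption that each entry
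contains an independent Gaussian summand of fixed variance. We also obtain its
compressed sensing form, which contains both cases of \cite[Theorem~8]{BLM}.
Say that $\ell_1$ minimization \emph{recovers} $x$ if $x$ is the only minimizer
of $\|x'\|_1$ subject to $Ax'=Ax$.

\begin{theorem}\label{thm:CS}
In the setting of Theorem~\ref{thm:polytope}, fix
$\rho_-<\rho_*(\delta)<\rho_+$. The probability that $\ell_1$ minimization
recovers $x$ tends to $1$ uniformly over $x$ with at most $m\rho_-$ nonzero
entries. It tends to $0$ uniformly over $x$ with at least $m\rho_+$ nonzero
entries.
\end{theorem}

Both theorems follow from a statement about cones. Let $\Pi_K$ be the nearest
point projection onto a closed convex cone $K\subseteq\R^n$. The
\emph{statistical dimension} of $K$, introduced by Amelunxen, Lotz, McCoy and
Tropp \cite{ALMT}, is
\[
\sd(K)=\E\|\Pi_Kg\|^2,\qquad g\sim\normal(0,\mathrm{I}_n).
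\]

\begin{theorem}\label{thm:cone}
Fix $\gamma>0$. Let $K\subseteq\R^n$ be a polyhedral cone, and let
$A\in\R^{m\times n}$, $m\le n$, satisfy Hypothesis~\ref{hyp}. As $n\to\infty$,
uniformly in $K$ and $m$,
\[
\prob\bigl\{K\cap\ker A=\{0\}\bigr\}\longrightarrow
\begin{cases}
0&\text{if } m\le\sd(K)-\gamma n,\\
1&\text{if } m\ge\sd(K)+\gamma n.
\end{cases}
\]
\end{theorem}

For Gaussian matrices, Theorem~\ref{thm:cone} is proved in \cite{ALMT}. The
closest universality result is due to Oymak and Tropp \cite{OT}. They allow
more general sets and heavier tails than we do, but assume that the entries are
symmetric. Their proof partitions and discretizes the set, smooths the
restricted singular value, exchanges entries by Lindeberg's method, and applies
the Gaussian minimax theorem. The failure side takes a further argument.
Reduction to a Gaussian model also underlies the later results
\cite{ASH,HanShen,KS}. Among these, the method of Koehler and Sohn \cite{KS} is
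closest to ours. They exchange one row at a time, control a second order
expansion by adding a self-concordant barrier, and pass separately from
approximate to exact solutions.

We too expand to second order in one row. The difference is that we expand the
statistical dimension itself, and the Gaussian vector in its definition
supplies the regularity that is needed. The effect of a row can then be
computed directly, so that there is no regularized problem to introduce and no
Gaussian problem left to solve. The same estimate locates the threshold from
both sides. Beyond elementary convexity and probability, we use only the five
textbook inequalities of Appendix~\ref{app:ref}.

\subsection{Universality of iterative algorithms}\label{sec:introAMP}

Now let $A\in\R^{N\times N}$ be symmetric with zero diagonal. We call its law
\emph{admissible} if the entries $(A_{ij})_{i<j}$ are independent, centered and
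sub-Gaussian with scale factor $C/N$, where $C$ is fixed. Put
$\sigma_{ij}^2=\E A_{ij}^2$. Given $x_i^0\in\R^q$ and polynomial maps
$f_i^t:\R^q\to\R^q$, the AMP orbit is
\begin{equation}\label{eq:AMP}
x_i^{t+1}=\sum_jA_{ij}f_j^t(x_j^t)
-\sum_jA_{ij}^2\,\partial f_j^t(x_j^t)\,f_i^{t-1}(x_i^{t-1}),\qquad t\ge0.
\end{equation}
Here $\partial f$ is the Jacobian matrix and $f_i^{-1}=0$. The integers $q$ and
$t$ stay fixed as $N\to\infty$.

A family of deterministic polynomials is \emph{tame} if its degrees are bounded
and its coefficients are uniformly bounded by $N^{o(1)}$. We say that the data
are tame if $(f_i^t)_{i\le N}$ is tame for each $t$ and
$\max_i\|x_i^0\|\le N^{o(1)}$. Set $Z_i^0=x_i^0$ and, for $t\ge1$,
\begin{equation}\label{eq:localSE}
Z_i^t\sim\normal(0,\Sigma_i^t),\qquad
\Sigma_i^t=\sum_j\sigma_{ij}^2\,
\E\bigl\{f_j^{t-1}(Z_j^{t-1})f_j^{t-1}(Z_j^{t-1})^{\sT}\bigr\}.
\end{equation}

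\begin{theorem}\label{thm:univ}
Let $A$ be admissible and the data tame. For each $t\ge0$ and each tame family
of polynomials $p_i:\R^q\to\R$,
\[
\frac1N\sum_i\bigl\{p_i(x_i^t)-\E p_i(Z_i^t)\bigr\}\to0\qquad\text{in }L^2.
\]
In particular, if $\tilde x^t$ is the orbit of another admissible matrix with
the same variances, then
$N^{-1}\sum_i\{\E p_i(x_i^t)-\E p_i(\tilde x_i^t)\}\to0$.
\end{theorem}

The last assertion gives Theorem~3 of \cite{BLM}, where the coefficients are
bounded and
\begin{equation}\label{eq:init}
\sum_i\exp(\|x_i^0\|^2/C)\le NC,
\end{equation}
so that $\|x_i^0\|^2\le C\log(NC)$. Since Theorem~\ref{thm:univ} holds for
every tame sequence, it holds uniformly over data obeying given bounds. Random
data independent of $A$ are therefore covered by conditioning.\footnote{In
\cite{BLM}, the bound \eqref{eq:init} is assumed with probability tending to
one. Expectations must then be taken on this event, as they are in the proof
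given there, since otherwise they need not exist.}

\subsection{State evolution}

Suppose further that $\{1,\dots,N\}$ is partitioned into classes
$I_1,\dots,I_k$ with $|I_a|/N\to c_a>0$, and that the following conditions
hold.
\begin{enumerate}
\item[(1)] For distinct $i\in I_a$ and $j\in I_b$, we have
$\sigma_{ij}^2=W_{ab}/N$.
\item[(2)] For $i\in I_a$, we have $f_i^t=\mathsf f_a^t(\,\cdot\,,Y_i)$. The
$Y_i$ are independent, and $Y_i\sim P_a$, a finite mixture of Gaussians on
$\R^{\tilde q}$. The fixed map $\mathsf f_a^t(x,y)$ is polynomial in $x$, with
coefficients that are measurable functions of $y$ of at most polynomial growth.
\item[(3)] The pair $(x^0,Y)$ is independent of $A$, and \eqref{eq:init} holds
with probability tending to one. The averages
$|I_a|^{-1}\sum_{i\in I_a}f_i^0(x_i^0)f_i^0(x_i^0)^{\sT}$ converge in
probability to deterministic matrices $\widehat\Sigma_a^0$.
\end{enumerate}
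State evolution is the recursion, for $t\ge1$,
\[
\bar\Sigma_a^t=\sum_bc_bW_{ab}\widehat\Sigma_b^{t-1},\qquad
\widehat\Sigma_a^t=\E\bigl\{\mathsf f_a^t(\bar Z_a^t,\bar Y_a)\,
\mathsf f_a^t(\bar Z_a^t,\bar Y_a)^{\sT}\bigr\},
\]
where $\bar Z_a^t\sim\normal(0,\bar\Sigma_a^t)$ and $\bar Y_a\sim P_a$ are
independent.

\begin{theorem}\label{thm:SE}
Under these conditions, for $t\ge1$, each class $I_a$ and each continuous
function $\psi$ of polynomial growth,
\[
\frac1{|I_a|}\sum_{i\in I_a}\psi(x_i^t,Y_i)\to\E\psi(\bar Z_a^t,\bar Y_a)
\qquad\text{in probability.}
\]
\end{theorem}

This is Theorem~4 of \cite{BLM}. Universality alone can be obtained by a short
count of graphs, as in \cite{WZF}; most of the work goes into identifying the
limit. That has been done by expansions over trees or diagrams \cite{BLM,JP},
or by comparison with the Gaussian case \cite{ChenLam,WZF,DK}, which is in turn
treated by conditioning \cite{Bolthausen,BM}. Our argument is closer to the
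leave-one-out method of Bao, Han and Xu \cite{BHX}, who delete rows and columns
of a Gaussian matrix and obtain a recursion of the form \eqref{eq:localSE}; see
also \cite{Han}. We delete single entries. The use of Stein's identity for
Onsager-corrected fields goes back to Chatterjee \cite{Chatterjee}.

\subsection{Outline of the paper}

Section~\ref{sec:sketch} describes the main idea, and Section~\ref{sec:not}
fixes notation. We prove Theorem~\ref{thm:cone} in Section~\ref{sec:cone}, and
deduce Theorems~\ref{thm:polytope} and~\ref{thm:CS} in
Section~\ref{sec:polytope}. Section~\ref{sec:AMP} treats message passing, and
is not needed for the results on polytopes.

\section{Universality of the phase transition: Sketch of main ideas}
\label{sec:sketch}

This section is informal. Let $a$ be a row of $A$, and let $v=a/\sqrt n$. By
duality,
\[
\|\Pi_{K\cap a^\perp}g\|^2=\min_t\varphi(t),\qquad
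\varphi(t)=\|\Pi_K(g+tv)\|^2.
\]
Near a typical point $g$, the map $\Pi_K$ is an orthogonal projection $P$ of
rank about $\sd(K)$. As $a$ is independent of $P$, we get
$\varphi''(0)=2\|Pv\|^2\approx2\theta$, with $\theta=\sd(K)/n$. If the
curvature keeps this value away from $t=0$, then
\[
\varphi(t)\approx\varphi(0)+2Xt+\theta t^2,\qquad X=\langle v,\Pi_Kg\rangle,
\]
and the minimum lies $X^2/\theta$ below $\varphi(0)$. But $\E X^2=\theta$
exactly, because $a$ has identity covariance. Thus one row costs one dimension.

The obstacle is that $P$ jumps as $t$ varies, and that $g+tv$ depends on $a$.
Both problems disappear on observing that, given $a$, the vector $g+tv$ is
Gaussian with a small mean. An event that is exponentially unlikely for $(g,a)$
therefore remains so for $(g+tv,a)$.

\section{Notations and basic facts}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean and operator norms. The vector
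$g\sim\normal(0,\mathrm I_n)$ is independent of everything else. Positive
constants $c,C$ may change from line to line. They may depend on fixed
parameters such as $s$, $\gamma$ and $\eps$, but not on the dimension or the
cone. The labels (R1)--(R5) refer to Appendix~\ref{app:ref}.

Let $K$ be a polyhedral cone, with polar
$K^\circ=\{u:\langle u,h\rangle\le0\text{ for all }h\in K\}$. Recall that
$x=\Pi_Ky$ if and only if $x\in K$, $y-x\in K^\circ$ and
$\langle x,y-x\rangle=0$. Moreover $\|\Pi_Ky\|^2=\dist(y,K^\circ)^2$ is a
convex $C^1$ function of $y$, with gradient $2\Pi_Ky$. In particular $\sd$ is
monotone under inclusion. Since $(K\cap v^\perp)^\circ=K^\circ+\R v$, we have
\begin{equation}\label{eq:dual}
\|\Pi_{K\cap v^\perp}y\|^2=\min_{t\in\R}\|\Pi_K(y+tv)\|^2.
\end{equation}

For a face $F$ of $K$, the point $\Pi_Ky$ lies in $\relint F$ exactly when $y$
belongs to
\[
R_F=\relint F+(K^\circ\cap F^\perp).
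\]
These finitely many convex sets partition $\R^n$. On $R_F$, the map $\Pi_K$
agrees with the orthogonal projection $P_F$ onto the span of $F$. We write
$P(y)=P_F$ for $y\in R_F$.

\section{Proof of Theorem~\ref{thm:cone}}\label{sec:cone}

The key step is the following proposition. For Gaussian $a$, its first estimate
is a consequence of the spherical Crofton formula; see \cite{ALMT}.

\begin{proposition}\label{prop:row}
Fix $\eps>0$, and let $a\in\R^n$ satisfy Hypothesis~\ref{hyp}. Uniformly over
the law of $a$ and over polyhedral cones with $\sd(K)\ge\eps n$, the loss
$\Delta=\sd(K)-\sd(K\cap a^\perp)$ satisfies
\[
\E\Delta=1+o(1),\qquad\E\Delta^2=O(1).
\]
\end{proposition}

Once the cone is small, a standard covering argument (compare \cite{MPT})
disposes of it.

\begin{lemma}\label{lem:small}
For each $\gamma>0$ there is $\eps>0$ with the following property. If
$\sd(K)\le\eps n$, and $B\in\R^{p\times n}$ satisfies Hypothesis~\ref{hyp} with
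$\gamma n\le p\le n$, then $\prob\{K\cap\ker B\ne\{0\}\}\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
By (R3), $\|B\|\le C_0\sqrt n$ except with probability $4e^{-n}$. Let
$r=\sqrt\gamma/(2C_0)$, and let $U$ be the set of unit vectors in $K$, which we
may assume nonempty. Since
$\E\sup_{h\in U}\langle g,h\rangle\le\E\|\Pi_Kg\|\le\sqrt{\eps n}$, (R5) gives
an $r$-net of $U$ with at most $\exp(C\eps n/r^2)$ points. For a unit vector
$h$, the vector $Bh$ satisfies Hypothesis~\ref{hyp}. Hence
$\|Bh\|>\sqrt p/2$ except with probability $2e^{-cp}$, by (R2). If $\eps$ is
small enough, we can take a union bound over the net. Then
$\|Bh\|>\sqrt p/2-rC_0\sqrt n\ge0$ for all $h\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $a_1,\dots,a_m$ be the rows of $A$. Put $K_0=K$,
$K_i=K_{i-1}\cap a_i^\perp$ and $D_i=\sd(K_i)$. Fix $\eps>0$. Given
$\ell\le m$, let $\tau$ be the first $i\le\ell$ with $D_i<\eps n$, or $\ell$ if
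there is none. Then
\[
D_0-D_\tau-\tau=\sum_{i=1}^{\ell}\mathbf 1(i\le\tau)\,(D_{i-1}-D_i-1).
\]
By Proposition~\ref{prop:row}, given the previous rows, each summand has mean
$o(1)$ and second moment $O(1)$. The sum is thus a martingale of variance
$O(n)$ plus a term $o(n)$. Hence
\begin{equation}\label{eq:drift}
D_\tau=D_0-\tau+o(n)\qquad\text{in probability.}
\end{equation}

If $m\le D_0-\gamma n$, take $\ell=m$ and $\eps=\gamma/2$. By
\eqref{eq:drift}, $D_\tau\ge\eps n$ with high probability. In that case
$\tau=m$, and $K_m=K\cap\ker A$ is not $\{0\}$.

If $m\ge D_0+\gamma n$, take $\ell=m-\lceil\gamma n/2\rceil$, and take $\eps$
from Lemma~\ref{lem:small} applied with $\gamma/2$. By \eqref{eq:drift},
$\tau\le D_0+o(n)<\ell$ with high probability. In that case
$D_\ell\le D_\tau<\eps n$. The last $m-\ell$ rows are independent of $K_\ell$,
so Lemma~\ref{lem:small} gives $K_m=\{0\}$ with high probability.
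\end{proof}

\subsection{Proof of Proposition~\ref{prop:row}}

We first compute the curvature at $t=0$. The concentration of $\rank P(g)$ used
here is known \cite{ALMT,MT}; we include the argument.

\begin{lemma}\label{lem:curv}
For every polyhedral cone $K$,
\[
\prob\bigl\{\bigl|\,\|P(g)a\|^2-\sd(K)\bigr|>3n^{3/4}\bigr\}\le Ce^{-c\sqrt n}.
\]
\end{lemma}

\begin{proof}
We show that consecutive terms of the list
\[
\|P(g)a\|^2,\qquad\rank P(g),\qquad\|\Pi_Kg\|^2,\qquad\sd(K)
\]
differ by at most $n^{3/4}$, except with probability $Ce^{-c\sqrt n}$. For the
first pair, condition on $g$ and use (R2).

For the second pair, the event $\{g\in R_F\}$ depends only on $g-P_Fg$ and on
the direction of $P_Fg$. It is therefore independent of $\|P_Fg\|$. On this
event $\Pi_Kg=P_Fg$, so we can condition on it and apply (R2) to $\|P_Fg\|^2$.

For the third pair, $Y=\|\Pi_Kg\|$ is a $1$-Lipschitz function of $g$, and
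$\E Y^2=\sd(K)\le n$. By (R4), $|\E Y-\sd(K)^{1/2}|\le1$, and
$|Y-\sd(K)^{1/2}|\le n^{1/4}/3$ except with probability $Ce^{-c\sqrt n}$. The
last inequality implies $|Y^2-\sd(K)|\le n^{3/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:row}]
Put $v=a/\sqrt n$, $\theta=\sd(K)/n\in[\eps,1]$, and
\[
\varphi(t)=\|\Pi_K(g+tv)\|^2,\qquad X=\langle v,\Pi_Kg\rangle,\qquad
L=\varphi(0)-\min_t\varphi(t).
\]
By \eqref{eq:dual}, $\Delta=\E(L\mid a)$. Conditioning on $g$ gives
$\E X^2=\E\|\Pi_Kg\|^2/n=\theta$ and, by (R1), $\E X^8\le C$. It is therefore
enough to prove that
\begin{equation}\label{eq:goal}
\E(L-X^2/\theta)^2\to0.
\end{equation}

The function $\varphi$ is convex and $C^1$, with $\varphi'(0)=2X$. The line
$g+\R v$ meets each $R_F$ in an interval. Hence $\varphi$ is piecewise
quadratic, and $\varphi''(t)=2\|P(g+tv)v\|^2$ for all but finitely many $t$.
Let $T=\log n$ and
\[
\mathcal B=\bigl\{(y,a):\ \|a\|^2\le2n,\
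\bigl|\,\|P(y)a\|^2-\sd(K)\bigr|>3n^{3/4}\bigr\}.
\]
Given $a$, the law of $g+tv$ has density
$\exp(t\langle v,y\rangle-t^2\|v\|^2/2)$ with respect to that of $g$. This
density has second moment $e^{t^2\|v\|^2}$, which is at most $e^{2T^2}$ if
$|t|\le T$ and $\|a\|^2\le2n$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:curv},
\begin{equation}\label{eq:shift}
\prob\{(g+tv,a)\in\mathcal B\}\le e^{T^2}\prob\{(g,a)\in\mathcal B\}^{1/2}
\le Ce^{-c\sqrt n},\qquad|t|\le T.
\end{equation}
Integrating in $t$, the set $J=\{t\in[-T,T]:(g+tv,a)\in\mathcal B\}$ has
expected length at most $Ce^{-c\sqrt n}$. Consider the event
\[
\mathcal G=\bigl\{\,|J|\le n^{-1/4},\quad\|v\|^2\le2,\quad
|X|\le\eps T/2\,\bigr\}.
\]
We have $\prob(\mathcal G^c)\le Ce^{-cT^2}$. Indeed, the first condition is
handled by Markov's inequality and the second by (R2). For the third, use (R1)
conditionally on $g$, together with the bound $\|g\|^2\le2n$ from (R2).

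On $\mathcal G$, the quantity $|\varphi''/2-\theta|$ is at most $2$ on $J$, and
at most $3n^{-1/4}$ on the rest of $[-T,T]$. Let $\eta=(3T+2)n^{-1/4}$.
Integrating twice, we get for $|t|\le T$
\[
|\varphi'(t)/2-X-\theta t|\le\eta,\qquad
|\varphi(t)-\varphi(0)-2Xt-\theta t^2|\le2\eta T.
\]
For large $n$, the first bound gives $\varphi'(-T)<0<\varphi'(T)$. By
convexity, $\varphi$ attains its minimum in $[-T,T]$. So does the parabola
$2Xt+\theta t^2$, whose minimum is $-X^2/\theta$. The second bound now shows
that $|L-X^2/\theta|\le2\eta T=o(1)$ on $\mathcal G$.

Finally, $0\le L\le\|g\|^2$ always. By the Cauchy--Schwarz inequality, the
event $\mathcal G^c$ contributes at most $Cn^2\prob(\mathcal G^c)^{1/2}=o(1)$
to \eqref{eq:goal}.
\end{proof}

\section{Proof of universality of polytope neighborliness}\label{sec:polytope}

For $x\in\R^n$ with support $S$, consider the polyhedral cone
\[
K(x)=\Bigl\{h\in\R^n:\ \sum_{j\in S}\sign(x_j)h_j+\sum_{j\notin S}|h_j|\le0
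\Bigr\}.
\]
It consists of the $h$ such that $\|x+th\|_1\le\|x\|_1$ for small $t>0$. Thus
$\ell_1$ minimization recovers $x$ if and only if $K(x)\cap\ker A=\{0\}$. By
symmetry, $\sd(K(x))$ depends only on $n$ and $|S|$. It is nondecreasing in
$|S|$, because $\pm h_j\le|h_j|$. Its limit is given by a known calculation
\cite{Stojnic,ALMT}, which we carry out in Appendix~\ref{app:boundary}.

\begin{lemma}\label{lem:boundary}
If $|S|/n\to\eps\in(0,1)$, then $\sd(K(x))/n\to\delta_*(\eps)$, where
$\delta_*$ is strictly increasing and $\delta_*(\delta\rho_*(\delta))=\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
We may assume $0<\rho_-<\rho_+<1$. By Lemma~\ref{lem:boundary} and
monotonicity, there is $\gamma>0$ such that, for large $n$, we have
$\sd(K(x))\le m-\gamma n$ if $|S|\le m\rho_-$, and $\sd(K(x))\ge m+\gamma n$ if
$|S|\ge m\rho_+$. Apply Theorem~\ref{thm:cone}.
\end{proof}

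The link between recovery and faces is due to Donoho \cite{DonohoTR}. We prove
the version that we need, since our columns may fail to be in general position.
A proper face $F$ of $C^n$ is a simplex with vertices of the form $\pm e_j$,
one for each $j$ in a set $S$. Let $x_F$ be its barycenter. Call $F$
\emph{good} if $\ell_1$ minimization recovers $x_F$, that is, if no other point
of $C^n$ has the same image under $A$. Call $F$ \emph{degenerate} if some
column of $A$ with index outside $S$ lies in the span of the columns indexed
by~$S$.

\begin{lemma}\label{lem:faces}
Let $N_{\rm good}$ and $N_{\rm deg}$ count the good and the degenerate faces of
$C^n$ of dimension $\ell<n$. Then
$N_{\rm good}\le\face(AC^n;\ell)\le N_{\rm good}+N_{\rm deg}+1$.
\end{lemma}

\begin{proof}
Each face $G$ of $Q=AC^n$ is the image of the face
$\widetilde G=C^n\cap A^{-1}G$ of $C^n$, and
$A(\relint\widetilde G)=\relint G$.

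Let $F$ be good, and let $G$ be the face of $Q$ with $Ax_F\in\relint G$. Some
point of $\relint\widetilde G$ is mapped to $Ax_F$, and this point must be
$x_F$. Hence $\widetilde G=F$. Also $A$ is injective on $F$, since otherwise we
could move $x_F$ within $F$ without changing its image. So $G$ has dimension
$\ell$ and determines $F$. This proves the lower bound.

Conversely, let $G\ne Q$ be a face of dimension $\ell$. If the simplex
$\widetilde G$ has dimension $\ell$, then $A$ is injective on it, and
$\widetilde G$ is good. Otherwise, choose $\ell+1$ of its vertices with
affinely independent images, and let $F$ be the face that they span. The
remaining vertices are mapped into $\aff(AF)$, so $F$ is degenerate. It
determines $G$, because $G=Q\cap\aff(AF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Let $\ell=\lfloor m\rho\rfloor$. If $\rho\ge1$, then $AC^n$ has at most one
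face of dimension $\ell$ and the claim is clear. Let $\rho<1$, and fix a face
$F$ of $C^n$ of dimension $\ell$. The orthogonal complement of the columns
indexed by $S$ has dimension at least $m-\ell-1\ge cm$, and is independent of
the other columns. By (R2), $F$ is degenerate with probability at most
$2ne^{-cm}$. By Theorem~\ref{thm:CS}, the probability that $F$ is good tends to
$1$ if $\rho<\rho_*(\delta)$ and to $0$ if $\rho>\rho_*(\delta)$, uniformly in
$F$. Average over $F$, and apply Markov's inequality and Lemma~\ref{lem:faces}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:univ} and~\ref{thm:SE}}\label{sec:AMP}

We return to the setting of Section~\ref{sec:introAMP}, with tame data. Let $U$
be a function of the symmetric matrix $A$. We denote by $[U]_{ij}$ its value
when $A_{ij}=A_{ji}$ is replaced by zero, and we put
$\nabla_{ij}U=U-[U]_{ij}$. For functions $u=(u_1,\dots,u_N)$, define
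\[
S_i(u)=\sum_jA_{ij}[u_j]_{ij}.
\]
This is a discrete analogue of the Skorokhod integral. In place of AMP, we
study the iteration
\begin{equation}\label{eq:y}
y^0=x^0,\qquad y_i^{t+1}=S_i(F^t),\qquad F_j^t=f_j^t(y_j^t),
\end{equation}
with the convention $F^{-1}=0$. Its coordinates are polynomials of bounded
degree in $A$, and their definition does not involve the law of $A$.

We write $U\prec r$, or $U=O_\prec(r)$, if
$\|U\|_{L^p}\le C_{p,\kappa}N^\kappa r$ for all $p\ge1$ and $\kappa>0$,
uniformly in the indices of $U$ \emph{and over all admissible laws}. Such
bounds can be added and multiplied. They pass to a maximum over $N$ indices,
since $p$ can be taken large. They also survive setting any fixed set of
entries to zero, because the resulting law is again admissible. We have
$A_{ij}\prec N^{-1/2}$, and $\|A\|\prec1$ by (R3).

\begin{proposition}\label{prop:close}
For each $t\ge0$, we have $\|x^t-y^t\|\prec1$, in the Euclidean norm of
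$\R^{Nq}$.
\end{proposition}

\begin{proposition}\label{prop:stein}
For each $t\ge1$ and each tame family of polynomials $p_i:\R^q\to\R$,
\[
\Bigl\|\frac1N\sum_i\bigl\{p_i(y_i^t)-\E p_i(Z_i^t)\bigr\}\Bigr\|_{L^2}
\le N^{-2^{-t-1}+o(1)}.
\]
\end{proposition}

\subsection{Dependence on a single entry}

The next lemma combines two classical devices from decoupling: a random subset
of the variables \cite[Section~6.1]{Vershynin}, and extrapolation of a
polynomial \cite{Kwapien}.

\begin{lemma}\label{lem:decouple}
If the $u_j$ are polynomials of bounded degree in $A$ and $u_j\prec r_j$, then
$S_i(u)\prec r$, where $r^2=N^{-1}\sum_jr_j^2$.
\end{lemma}

\begin{proof}
For a set $T$ of indices, let $[U]_T$ be the value of $U$ when $A_{ik}$ is
replaced by zero for all $k\in T$. In the sum
$W_T=\sum_{j\in T}A_{ij}[u_j]_T$, the coefficients are independent of
$(A_{ij})_{j\in T}$. By (R1) and Minkowski's inequality, for $p\ge2$,
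\[
\|W_T\|_{L^p}^2\le\frac{C_p}N\sum_j\bigl\|[u_j]_T\bigr\|_{L^p}^2.
\]
So $W_T\prec r$, uniformly in $T$. Now let $T$ contain each index independently
with probability $\lambda\in[1/2,1]$. Averaging over $T$ only, we get
\[
w(\lambda):=\lambda^{-1}\E_TW_T=\sum_jA_{ij}\,\E_T\bigl[[u_j]_{ij}\bigr]_T
\prec r.
\]
The operation $\E_T[\,\cdot\,]_T$ multiplies a monomial involving $b$ distinct
entries of row $i$ by $(1-\lambda)^b$. Thus $w$ is a polynomial in $\lambda$ of
bounded degree, and $w(0)=S_i(u)$. By Lagrange interpolation, $w(0)$ is a fixed
linear combination of finitely many values of $w$ on $[1/2,1]$.
\end{proof}

We also need a chain rule. Let $e$ be a pair of indices and $f$ a tame
polynomial. Since $[f(U)]_e=f(U-\nabla_eU)$, Taylor's formula shows that
\begin{equation}\label{eq:chain}
\nabla_ef(U)=\partial f(U)\nabla_eU+O_\prec(N^{-1})
\qquad\text{if }U\prec1\text{ and }\nabla_eU\prec N^{-1/2}.
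\end{equation}

\begin{lemma}\label{lem:entry}
For each $t\ge0$,
\[
y_i^t\prec1,\qquad
\nabla_{ij}y_i^t=A_{ij}F_j^{t-1}+O_\prec(N^{-1}),\qquad
\nabla_ey_i^t\prec N^{-1}\quad\text{if }i\notin e.
\]
\end{lemma}

\begin{proof}
The case $t=0$ holds because $y^0$ does not depend on $A$. Assume the bounds at
time $t$. Then $F_j^t\prec1$, so $y_i^{t+1}\prec1$ by
Lemma~\ref{lem:decouple}. By \eqref{eq:chain}, $\nabla_eF_j^t\prec N^{-1/2}$
for the two indices $j\in e$, and $\nabla_eF_j^t\prec N^{-1}$ for all others.
Lemma~\ref{lem:decouple} therefore gives $S_i(\nabla_eF^t)\prec N^{-1}$.
Applying $\nabla_e$ to each term of $S_i(F^t)$, we find
\[
\nabla_ey_i^{t+1}=S_i(\nabla_eF^t)+
\begin{cases}
A_{ij}[F_j^t]_{ij}&\text{if }e=\{i,j\},\\
0&\text{if }i\notin e.
\end{cases}
\]
It remains to note that $A_{ij}[F_j^t]_{ij}=A_{ij}F_j^t+O_\prec(N^{-1})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:close}}

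By \eqref{eq:chain} and Lemma~\ref{lem:entry},
$\nabla_{ij}F_j^t=A_{ij}\,\partial f_j^t(y_j^t)F_i^{t-1}+O_\prec(N^{-1})$.
Hence
\begin{equation}\label{eq:almost}
y_i^{t+1}=\sum_jA_{ij}(F_j^t-\nabla_{ij}F_j^t)
=\sum_jA_{ij}F_j^t-\sum_jA_{ij}^2\,\partial f_j^t(y_j^t)F_i^{t-1}
+O_\prec(N^{-1/2}).
\end{equation}
This is the recursion \eqref{eq:AMP}, up to an error of Euclidean norm
$O_\prec(1)$.

Put $\eta_t=\|x^t-y^t\|$ and $\eta_{-1}=0$. Suppose that
$\eta_0,\dots,\eta_t\prec1$. Then all coordinates of both orbits up to time $t$
lie in a ball of radius $O_\prec(1)$ about the origin. On this ball, the values
and the Lipschitz constants of $f_i^{t-1}$, $f_i^t$ and $\partial f_i^t$ are
bounded by some $M\prec1$. The symmetric matrix $(A_{ij}^2)$ has row sums, and
hence operator norm, at most $\|A\|^2$. Subtracting \eqref{eq:almost} from
\eqref{eq:AMP}, we obtain
\[
\eta_{t+1}\le M\|A\|\eta_t+M^2\|A\|^2(\eta_t+\eta_{t-1})+O_\prec(1)\prec1.
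\]
Since $\eta_0=0$, the proposition follows by induction. \qed

\subsection{Proof of Proposition~\ref{prop:stein}}

We use induction on $t$, and write $\approx$ for equality up to an error
$N^{-2^{-t}+o(1)}$, uniform in the indices. Note that
$\|\Sigma_i^t\|\le N^{o(1)}$ by \eqref{eq:localSE}. Abbreviate
$F_j=F_j^{t-1}$, and let $V_i=\sum_j\sigma_{ij}^2F_jF_j^{\sT}$. Then
\begin{equation}\label{eq:V}
\|V_i-\Sigma_i^t\|_{L^2}\approx0.
\end{equation}
For $t=1$ the two matrices are equal. For $t>1$, apply the induction hypothesis
to the entries of $p_j=N\sigma_{ij}^2f_j^{t-1}(f_j^{t-1})^{\sT}$, choosing the
worst $i$ for each $N$.

Fix $i\ne k$ and a monomial $\varphi$ on $\R^q\times\R^q$. Let
$\partial_1\varphi$ be its gradient in the first argument, and evaluate both at
$(y_i^t,y_k^t)$. The entry $A_{ij}$ is centered and independent of
$[F_j\varphi]_{ij}$, so
\[
\E\{y_i^t\varphi\}=\sum_j\E\{A_{ij}[F_j]_{ij}\nabla_{ij}\varphi\}.
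\]
By Lemma~\ref{lem:entry} and \eqref{eq:chain}, setting one entry to zero
changes $F_j$, $\varphi$ and $\partial_1\varphi$ by $O_\prec(N^{-1/2})$. In
particular, the term $j=k$ is at most $N^{-1+o(1)}$. For $j\notin\{i,k\}$, the
same two statements give
\[
\nabla_{ij}\varphi=A_{ij}[F_j^{\sT}\partial_1\varphi]_{ij}+O_\prec(N^{-1}).
\]
By independence, the $j$th term is then
$\sigma_{ij}^2\,\E[F_jF_j^{\sT}\partial_1\varphi]_{ij}$, up to an error
$N^{-3/2+o(1)}$. Removing the bracket costs an error of the same size. Summing
over $j$ and using \eqref{eq:V}, we get
\[
\E\{y_i^t\varphi\}\approx\E\{V_i\,\partial_1\varphi\}
\approx\Sigma_i^t\,\E\{\partial_1\varphi\}.
\]
The same holds with the roles of $i$ and $k$ exchanged. Independent Gaussian
vectors $Z_i^t,Z_k^t$ satisfy these relations exactly, by integration by parts.
Induction on the degree of $\varphi$ therefore yields
$\E\varphi(y_i^t,y_k^t)\approx\E\varphi(Z_i^t,Z_k^t)$.

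Now expand the square of the $L^2$ norm in the proposition. The terms with
$i\ne k$ contribute $\approx0$, and the diagonal contributes at most
$N^{-1+o(1)}$. Taking the square root completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:univ}}

The case $t=0$ is trivial. For $t\ge1$, Lemma~\ref{lem:entry} and
Proposition~\ref{prop:close} give
\[
\frac1N\sum_i|p_i(x_i^t)-p_i(y_i^t)|
\le O_\prec(1)\,N^{-1/2}\|x^t-y^t\|\prec N^{-1/2}.
\]
The first assertion now follows from Proposition~\ref{prop:stein}. The second
holds because \eqref{eq:localSE} involves the law of $A$ only through its
variances. \qed

\subsection{Proof of Theorem~\ref{thm:SE}}

With probability tending to one, all the $\|x_i^0\|$ and $\|Y_i\|$ are at most
$\log N$. We can thus apply Theorem~\ref{thm:univ} conditionally on $(x^0,Y)$,
and the matrices $\Sigma_i^t$ become functions of $(x^0,Y)$.

Let $p(x,y)$ be a polynomial in $x$ whose coefficients have polynomial growth
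in $y$. Then $h(\Sigma,y)=\E p(Z,y)$, with $Z\sim\normal(0,\Sigma)$, is a
polynomial in $\Sigma$ with coefficients of the same kind. Suppose that
$\max_{i\in I_a}\|\Sigma_i^t-\bar\Sigma_a^t\|\to0$ in probability for each $a$.
The law of large numbers then gives
\begin{equation}\label{eq:LLN}
\frac1{|I_a|}\sum_{i\in I_a}h(\Sigma_i^t,Y_i)\to\E p(\bar Z_a^t,\bar Y_a)
\qquad\text{in probability.}
\end{equation}
The supposition holds for $t=1$ by conditions (1) and (3). It passes from $t$
to $t+1$ by \eqref{eq:LLN} with $p=\mathsf f_a^t(\mathsf f_a^t)^{\sT}$. In both
cases, the missing term $j=i$ in \eqref{eq:localSE} is at most $N^{-1+o(1)}$.

Theorem~\ref{thm:univ} and \eqref{eq:LLN} show that every moment of the
empirical law of $(x_i^t,Y_i)_{i\in I_a}$ converges in probability to the
corresponding moment of $(\bar Z_a^t,\bar Y_a)$. Each subsequence has a further
subsequence along which all these moments converge almost surely. The limit law
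is a finite mixture of Gaussians, so it is determined by its moments. Along the
further subsequence, the empirical laws therefore converge weakly with all
moments bounded. This gives convergence for every continuous $\psi$ of
polynomial growth. \qed

\appendix

\section{The phase boundary: Proof of Lemma~\ref{lem:boundary}}
\label{app:boundary}

The polar of $K(x)$ consists of the nonnegative multiples of the vectors $u$
with $u_j=\sign(x_j)$ on $S$ and $|u_j|\le1$ off $S$. Hence
$\sd(K(x))/n=\E\min_{\alpha\ge0}H_n(\alpha)$, where
\[
H_n(\alpha)=\frac1n\sum_{j\in S}(g_j-\alpha\sign(x_j))^2
+\frac1n\sum_{j\notin S}(|g_j|-\alpha)_+^2.
\]
Let $Z\sim\normal(0,1)$. For each $\alpha$, the law of large numbers shows that
$H_n(\alpha)$ converges in probability to
\[
G_\eps(\alpha)=\eps(1+\alpha^2)+2(1-\eps)\E(Z-\alpha)_+^2.
\]
Put $\mu=\mu(\alpha)=\E(Z-\alpha)_+=\phi(\alpha)-\alpha\Phi(-\alpha)$. The
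function $G_\eps$ is strictly convex, with derivative
$2\eps\alpha-4(1-\eps)\mu$. Its minimizer is thus the unique $\alpha>0$ with
\begin{equation}\label{eq:eps}
\eps=\frac{2\mu}{\alpha+2\mu}.
\end{equation}
Since $H_n$ is convex, with high probability its minimizer lies in any fixed
neighborhood of this point, and pointwise convergence is locally uniform. Hence
$\min H_n\to\delta_*(\eps):=\min G_\eps$ in probability. The expectations
converge too, because $0\le\min H_n\le H_n(0)=\|g\|^2/n$.

For $\alpha>0$ we have $2\E(Z-\alpha)_+^2<1+\alpha^2$. So $G_\eps(\alpha)$ is
strictly increasing in $\eps$, and hence so is $\delta_*$. Finally,
$\E(Z-\alpha)_+^2=\Phi(-\alpha)-\alpha\mu$, and \eqref{eq:eps} gives
\[
\delta_*(\eps)=\eps+2(1-\eps)\Phi(-\alpha)=\frac{2\phi(\alpha)}{\alpha+2\mu},
\qquad\frac{\eps}{\delta_*(\eps)}=\frac{\mu}{\phi(\alpha)}.
\]
These are the two expressions in \eqref{eq:boundary}. Therefore
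$\delta_*(\delta\rho_*(\delta))=\delta$. \qed

\section{Reference results}\label{app:ref}

Constants in this appendix depend only on the scale factor $s$.
\begin{enumerate}
\item[(R1)] \emph{Hoeffding's inequality} \cite[Theorem~2.6.3]{Vershynin}. If
$a$ has independent centered sub-Gaussian entries with scale factor $s$, then
$\prob\{|\langle a,x\rangle|>t\|x\|\}\le2e^{-ct^2}$ for all $x$ and $t>0$.
Consequently $\|\langle a,x\rangle\|_{L^p}\le C\sqrt p\,\|x\|$ for $p\ge1$.
\item[(R2)] \emph{The Hanson--Wright inequality}
\cite[Theorem~6.2.1]{Vershynin}. If $a\in\R^n$ satisfies Hypothesis~\ref{hyp},
$P$ is an orthogonal projection and $0<t\le n$, then
$\prob\{|\,\|Pa\|^2-\rank P|\ge t\}\le2e^{-ct^2/n}$.
\item[(R3)] \emph{The operator norm bound}
\cite[Theorem~4.4.5 and Corollary~4.4.8]{Vershynin}. Let $B\in\R^{p\times n}$,
$p\le n$, have centered sub-Gaussian entries with scale factor $s$. If the
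entries are independent, or if $B$ is symmetric with independent entries on and
above the diagonal, then $\prob\{\|B\|>C(\sqrt n+t)\}\le4e^{-t^2}$ for $t>0$.
\item[(R4)] \emph{Gaussian concentration} \cite[Theorems~3.20 and~5.6]{BoLuMa}.
If $f$ is $1$-Lipschitz, then $\operatorname{Var}f(g)\le1$ and
$\prob\{|f(g)-\E f(g)|>t\}\le2e^{-t^2/2}$ for $t>0$.
\item[(R5)] \emph{Sudakov's inequality} \cite[Corollary~7.4.3]{Vershynin}. A
nonempty bounded set $U\subseteq\R^n$ contains, for each $r>0$, an $r$-net with
at most $\exp(Cw^2/r^2)$ points, where $w=\E\sup_{h\in U}\langle g,h\rangle$.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{ASH}
Abbasi, E., Salehi, F. and Hassibi, B. (2019). Universality in learning from
linear measurements. In \textit{Advances in Neural Information Processing
Systems} \textbf{32}. arXiv:1906.08396.

\bibitem{ALMT}
Amelunxen, D., Lotz, M., McCoy, M. B. and Tropp, J. A. (2014). Living on the
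edge: Phase transitions in convex programs with random data.
\textit{Inf. Inference} \textbf{3} 224--294.

\bibitem{BHX}
Bao, Z., Han, Q. and Xu, X. (2023). A leave-one-out approach to approximate
message passing. arXiv:2312.05911.

\bibitem{BLM}
Bayati, M., Lelarge, M. and Montanari, A. (2015). Universality in polytope
phase transitions and message passing algorithms. \textit{Ann. Appl. Probab.}
\textbf{25} 753--822.

\bibitem{BM}
Bayati, M. and Montanari, A. (2011). The dynamics of message passing on dense
graphs, with applications to compressed sensing. \textit{IEEE Trans. Inform.
Theory} \textbf{57} 764--785.

\bibitem{Bolthausen}
Bolthausen, E. (2014). An iterative construction of solutions of the TAP
equations for the Sherrington--Kirkpatrick model. \textit{Comm. Math. Phys.}
\textbf{325} 333--366.

\bibitem{BoLuMa}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration
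Inequalities}. Oxford Univ. Press.

\bibitem{Chatterjee}
Chatterjee, S. (2010). Spin glasses and Stein's method. \textit{Probab. Theory
Related Fields} \textbf{148} 567--600.

\bibitem{ChenLam}
Chen, W.-K. and Lam, W.-K. (2021). Universality of approximate message passing
algorithms. \textit{Electron. J. Probab.} \textbf{26}. arXiv:2003.10431.

\bibitem{DonohoTR}
Donoho, D. L. (2005). Neighborly polytopes and sparse solution of
underdetermined linear equations. Technical report, Stanford Univ.

\bibitem{Donoho}
Donoho, D. L. (2006). High-dimensional centrally symmetric polytopes with
neighborliness proportional to dimension. \textit{Discrete Comput. Geom.}
\textbf{35} 617--652.

\bibitem{DT}
Donoho, D. L. and Tanner, J. (2009). Observed universality of phase transitions
in high-dimensional geometry, with implications for modern data analysis and
signal processing. \textit{Philos. Trans. R. Soc. A} \textbf{367} 4273--4293.

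\bibitem{DK}
Dwivedi, R. and Kim, T. (2026). Universality of approximate message passing
under a fourth-moment tail condition. arXiv:2610.28971.

\bibitem{Han}
Han, Q. (2024). Entrywise dynamics and universality of general first order
methods. arXiv:2406.19061.

\bibitem{HanShen}
Han, Q. and Shen, Y. (2023). Universality of regularized regression estimators
in high dimensions. \textit{Ann. Statist.} \textbf{51} 1799--1823.

\bibitem{JP}
Jones, C. and Pesenti, L. (2024). Fourier analysis of iterative algorithms.
arXiv:2404.07881.

\bibitem{KS}
Koehler, F. and Sohn, Y. (2026). Universality and sharp thresholds for
ellipsoid fitting. arXiv:2608.27372.

\bibitem{Kwapien}
Kwapie\'n, S. (1987). Decoupling inequalities for polynomial chaos.
\textit{Ann. Probab.} \textbf{15} 1062--1071.

\bibitem{MT}
McCoy, M. B. and Tropp, J. A. (2014). From Steiner formulas for cones to
concentration of intrinsic volumes. \textit{Discrete Comput. Geom.}
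\textbf{51} 926--963.

\bibitem{MPT}
Mendelson, S., Pajor, A. and Tomczak-Jaegermann, N. (2008). Uniform uncertainty
principle for Bernoulli and subgaussian ensembles. \textit{Constr. Approx.}
\textbf{28} 277--289.

\bibitem{OT}
Oymak, S. and Tropp, J. A. (2018). Universality laws for randomized dimension
reduction, with applications. \textit{Inf. Inference} \textbf{7} 337--446.

\bibitem{Stojnic}
Stojnic, M. (2009). Various thresholds for $\ell_1$-optimization in compressed
sensing. arXiv:0907.3666.

\bibitem{Vershynin}
Vershynin, R. (2018). \textit{High-Dimensional Probability}, 1st ed. Cambridge
Univ. Press.

\bibitem{WZF}
Wang, T., Zhong, X. and Fan, Z. (2024). Universality of approximate message
passing algorithms and tensor networks. \textit{Ann. Appl. Probab.}
\textbf{34}.

\end{thebibliography}
\end{document}
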